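\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\begin{document}
\title[On a theorem of Hayman and Stewart]{On the constant in a theorem of Hayman and Stewart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In 1954, Hayman and Stewart compared the maximal and the average number of preimages of a point in a large disk under a meromorphic function, and proved that the lower limit of their ratio is at most $e$. Hayman asked whether $e$ can be replaced by $1$. In 1976, Toppila gave a meromorphic counterexample with ratio at least $80/79$, and the question remained open for entire functions. Using Poincar\'e functions of polynomial skew products, we construct entire counterexamples of every order greater than $1/2$. We also obtain the ratio $1.06$ for entire functions and $1.31$ for meromorphic functions.
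\end{abstract}
\maketitle

\section{Introduction and Main Results}
Let $f$ be a non-constant meromorphic function in the plane. We write $\D_r=\{|z|<r\}$, and $n(r,w)$ for the number of solutions of $f(z)=w$ in $\D_r$, counted with multiplicity. The maximum and the spherical average of $n(r,w)$ over all $w$ are
\[
n(r)=\sup_w n(r,w)\qquad\text{and}\qquad
A(r)=\frac1\pi\iint_{\D_r}\frac{|f'|^2}{(1+|f|^2)^2}.
\]
This note is concerned with the quantity
\[
H(f)=\liminf_{r\to\infty}\frac{n(r)}{A(r)}.
\]

Clearly $H(f)\ge1$, with equality for rational functions. In the other direction, the first main theorem gives
\[
n(r)\log\frac Rr\le\int_0^R A(t)\,\frac{dt}t+O(1),\qquad 1\le r<R.
\]
If $A(r)\sim r^\rho$ with $\rho>0$, the choice $R=e^{1/\rho}r$ yields $n(r)\le(e+o(1))A(r)$. Hayman and Stewart showed that no regularity of growth is needed if one is content with a sequence of radii.

\begin{thm}[Hayman, Stewart \cite{HS}]
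Every non-constant meromorphic function satisfies $1\le H(f)\le e$.
\end{thm}

In Problem 1.16 of his 1967 collection, Hayman asked whether $e$ can be replaced by a smaller number, and in particular by $1$. Toppila \cite{Toppila} constructed a meromorphic function with $H(f)\ge80/79$, and Miles \cite{Miles} lowered the upper bound to $e-10^{-28}$. To our knowledge these are the best bounds so far. Whether $H(f)=1$ for all \emph{entire} functions is recorded as open in \cite[Update 1.16]{HL}.

A counterexample must take some value too often in every large disk. The idea of looking for one among Poincar\'e functions comes from Geyer \cite{Geyer}, who used Poincar\'e functions of quadratic polynomials to produce exceptional preimages in a theorem of Littlewood. In his construction the functional equation carries one preimage of a Siegel disk to all scales, and the multiplier prescribes the order. We use the functional equation in the same two ways. Since we have to control all radii, and not just a geometric sequence of them, we let the polynomial depend on $z$ and consider
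\begin{equation}\label{Poincare}
g(z)=p(z)\,g(z/\mu)^d,\qquad g(0)=1.
\end{equation}
Here $p$ is a polynomial with $p(0)=1$, $d\ge2$ is an integer, and $|\mu|>1$. The graph of $g$ is invariant under the skew product $(z,w)\mapsto(\mu z,p(\mu z)w^d)$, so $g$ is a Poincar\'e function in the original sense of \cite{Poincare}. We study it through limits of rescaled subharmonic functions, as in the theory of Azarin \cite{Azarin}. For the value distribution of Poincar\'e functions of rational maps see Eremenko and Sodin \cite{ES}.

Our main result answers Hayman's question for entire functions in the negative.

\begin{thm}\label{Main}
For every $\rho\in(1/2,\infty)$ there exists an entire function $g$ of order $\rho$ with $H(g)>1$. It can be chosen as the solution of (\ref{Poincare}) with $d=2$, $|\mu|=2^{1/\rho}$, and a suitable polynomial $p$.
\end{thm}

If the order is allowed to be large, we can improve on Toppila's constant $80/79\approx1.0127$, even with entire functions.

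\begin{thm}\label{Constants}
There exist an entire function $f$ of finite order with $H(f)>1.06$, and a meromorphic function $f$ of finite order with $H(f)>1.31$.
\end{thm}

The following elementary observation shows that Theorem \ref{Main} needs some restriction on the order.

\begin{prop}\label{Zero}
Every non-constant entire function of order zero has $H(f)=1$.
\end{prop}

\begin{rem}
We do not determine the supremum of $H(f)$, either for entire or for meromorphic functions, and we leave open the case of entire functions of order $\rho\in(0,1/2]$.
\end{rem}

\section{Proofs}
We first show that the solutions of (\ref{Poincare}) can imitate any subharmonic function $u$ with $u(\mu z)=d\,u(z)$. It then suffices to design such functions and to check an inequality on a single period. For Theorem \ref{Main} we use a function with one narrow valley of varying shape. For Theorem \ref{Constants} we divide the plane into sectors, which take turns in producing an excess of preimages.

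We write $z=e^{x+iy}$ and take Laplacians in the coordinates $(x,y)$. Subharmonic functions on $\C^*=\C\setminus\{0\}$ are not identically $-\infty$, and their convergence is understood in $L^1_{\mathrm{loc}}(\C^*)$. A sequence of subharmonic functions which is locally bounded above and has a finite limit almost everywhere converges in this sense, see \cite[\S3.2]{Hormander}. The mean value
\[
\mean{v}(x)=\frac1{2\pi}\int_0^{2\pi}v(e^{x+iy})\,dy
\]
of a subharmonic function is convex, and $v_k\to v$ implies $\mean{v_k}\to\mean v$ pointwise. For a non-constant entire function $f$ and $r=e^x$, Jensen's formula and the Ahlfors--Shimizu formula read
\begin{equation}\label{Jensen}
n(r,w)=\mean{\log|f-w|}'(x-),\qquad A(r)=\mean{\tfrac12\log(1+|f|^2)}'(x).
\end{equation}
Averaging the first of these over $|w|=e^t$ gives Cartan's identity
\begin{equation}\label{Cartan}
\mean{\max(\log|f|,t)}'(x-)=\frac1{2\pi}\int_0^{2\pi}n(r,e^{t+i\theta})\,d\theta\le n(r).
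\end{equation}

We say that a family $(N_j)$ of convex functions on $\R$ \emph{$K$-dominates} a convex function $T$ on $I\subseteq\R$ if for every $x\in I$ there is an index $j$ with $N_j'(x-)>K\,T'(x+)$. Here $K\ge1$, and the family may be infinite.

\begin{lem}\label{Stable}
Suppose that $(N_j)$ $K$-dominates $T$ on a compact interval $I$. Let $T_k$ and $N_{j,k}$ be convex, with $T_k\to T$ and $N_{j,k}\to N_j$ pointwise as $k\to\infty$. Then there exists $K'>K$ such that $(N_{j,k})_j$ $K'$-dominates $T_k$ on $I$ for all large $k$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are $K_k\to K$ and $x_k\to x\in I$ with $N_{j,k}'(x_k-)\le K_kT_k'(x_k+)$ for all $j$. Convexity gives $N_j'(x-)\le\liminf N_{j,k}'(x_k-)$ and $\limsup T_k'(x_k+)\le T'(x+)$. Hence $N_j'(x-)\le KT'(x+)$ for all $j$, a contradiction.
\end{proof}

Now fix $d\ge2$ and $\mu$ with $|\mu|>1$, and assume that
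\begin{equation}\label{Nonres}
\mu^n\ne d\qquad\text{for all integers }n\ge1.
\end{equation}
Put $\tau=\log|\mu|$ and $\rho=(\log d)/\tau$. Let $\cU$ be the set of subharmonic functions $u$ on $\C^*$ with $u(\mu z)=d\,u(z)$. The last part of the next lemma is a variant of Azarin's approximation theorem \cite{Azarin}, in which the approximating functions are Poincar\'e functions.

\begin{lem}\label{Dense}
For every polynomial $p$ with $p(0)=1$, equation (\ref{Poincare}) has a unique entire solution $g$, which has order $\rho$ if $p$ is not constant. There is a function $u_p\in\cU$ with
\begin{equation}\label{Limit}
d^{-k}\log|g(\mu^kz)|=u_p(z)+O(kd^{-k})\qquad(k\to\infty),
\end{equation}
locally uniformly in $\C^*$. It is harmonic except for logarithmic poles at the points $\mu^l\zeta$, where $l\in\Z$ and $p(\zeta)=0$.

Every $u\in\cU$ is a limit of functions $u_p/q$ with positive integers $q$. The convergence can be made locally uniform in the open set where $u$ is harmonic.
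\end{lem}

\begin{proof}
If $\log p(z)=\sum_{n\ge1}b_nz^n$ near $0$, then (\ref{Poincare}) holds near $0$ if and only if
\[
\log g(z)=\sum_{n\ge1}\frac{b_nz^n}{1-d\mu^{-n}}.
\]
This series converges near $0$, and (\ref{Poincare}) continues $g$ to the plane. Define
\[
u_p(z)=\log|g(z)|+\sum_{l\ge1}d^{-l}\log|p(\mu^lz)|.
\]
By (\ref{Poincare}), stopping the sum at $l=k$ gives $d^{-k}\log|g(\mu^kz)|$. This proves (\ref{Limit}) and $u_p\in\cU$. Every zero $\zeta$ of $p$, counted with multiplicity, contributes the mass $d^l$ at $\mu^l\zeta$ to the Riesz measure of $u_p$, for all $l\in\Z$. From (\ref{Limit}) we get $\log|g(z)|\le O(|z|^\rho)$. If $p$ is not constant, then $g$ has at least $cr^\rho$ zeros in $\D_r$ for some $c>0$ and all large $r$, so its order is $\rho$.

Let $E=u_{1-z}$. By uniqueness, $u_p(z)=\sum_{p(\zeta)=0}E(z/\zeta)$. Given $u\in\cU$, let $\nu$ be the restriction of its Riesz measure to $\{1\le|\zeta|<|\mu|\}$. Then
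\[
h(z)=u(z)-\int E(z/\zeta)\,d\nu(\zeta)
\]
is harmonic in $\C^*$, and $h(\mu z)=d\,h(z)$. Expanding $h(z)=c\log|z|+\operatorname{Re}\sum_{n\in\Z}c_nz^n$ and using (\ref{Nonres}), we find $h=0$. The map $\zeta\mapsto E(\cdot/\zeta)$ is continuous into $L^1_{\mathrm{loc}}(\C^*)$. So $u$ is a limit of Riemann sums for the integral, with positive rational weights and with nodes in the support of $\nu$. These sums have the form $u_p/q$. They are harmonic wherever $u$ is, so they converge locally uniformly there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $d=2$ and $\tau=(\log2)/\rho$. Choose a smooth positive function $a$ on $\R$ with $a(x+\tau)=2a(x)$ and $a'<0$ on some open interval $J\subset(0,\tau)$. Choose a smooth positive $\tau$-periodic function $h$ all of whose critical points lie in $J+\tau\Z$. For $\eta\in[-\pi,\pi]$ put
\[
Q(x,\eta)=a(x)\eta^2-b(x),\qquad V(x,\eta)=e^{\rho x}\cos\bigl(\sigma(\pi-|\eta|)\bigr),
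\]
where $b=\epsilon ah$ and $1/2<\sigma<\min(\rho,1)$. Both functions are multiplied by $2$ when $x$ is increased by $\tau$, so the conditions below only have to be checked on a compact set.

Let $\delta=\pi-\pi/(2\sigma)$. Then $V<0$ for $|\eta|<\delta$. For $|\eta|>\delta$ we have $V>0$ and $V_{xx}+V_{\eta\eta}=(\rho^2-\sigma^2)V>0$. Take $\sigma$ so close to $1/2$ that $2\delta<\pi$ and $4\delta^2|a''|<a$. Then take $\epsilon>0$ so small that $|b''|<a$ and $\epsilon h<\delta^2/4$. It follows that
\[
Q_{xx}+Q_{\eta\eta}>0\quad\text{for }|\eta|\le2\delta,\qquad Q>0\quad\text{for }|\eta|\ge\delta/2.
\]
After multiplying $a$, and with it $Q$, by a small positive constant, we also have $Q>V$ for $|\eta|\le\delta$ and $Q<V$ for $|\eta|=2\delta$. Define
\[
u=\max(Q,V)\quad\text{for }|\eta|\le2\delta,\qquad u=V\quad\text{for }2\delta\le|\eta|\le\pi,
\]
and extend $u$ to be $2\pi$-periodic in $\eta$. Note that $u>0$ for $\delta\le|\eta|\le\pi$, and that $u=V$ only at points where $V>0$. So $u$ is locally the maximum of at most two smooth functions with positive Laplacian in $(x,\eta)$.

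We substitute $\eta=y-\kappa x$ with a small $\kappa>0$. By compactness the Laplacians in $(x,y)$ are still positive. Hence $u\in\cU$ for $\mu=e^{\tau(1+i\kappa)}$, and this $\mu$ satisfies (\ref{Nonres}) even if $\rho$ is an integer. The substitution does not affect mean values. Since $Q=V$ at only finitely many points of each circle, $\mean u$ is differentiable.

Fix $x_0\in[0,\tau]$. For $(x,t)$ near $(x_0,0)$ the set where $u<t$ is the interval $a\eta^2<b+t$, on which $u=Q$. Therefore
\[
\mean{\max(u,t)}=\mean u+\mean{(t-u)^+}=\mean u+\frac2{3\pi}(b+t)^{3/2}a^{-1/2}.
\]
Let $\Theta(t)$ be the derivative of $(b+t)^{3/2}a^{-1/2}$ with respect to $x$ at $x_0$. Then
\[
\Theta'(0)=\frac32\bigl((\epsilon h)^{1/2}\bigr)'(x_0),\qquad
\Theta''(0)=\frac34\bigl(a^{-1}(\epsilon h)^{-1/2}\bigr)'(x_0).
\]
If $h'(x_0)\ne0$, then $\Theta'(0)\ne0$. If $h'(x_0)=0$, then $x_0\in J$, so $\Theta'(0)=0$ and $\Theta''(0)>0$. In both cases $\Theta(t)>\Theta(0)$ for some $t$ arbitrarily close to $0$. We conclude that the family $\mean{\max(u,t)}$, $t\in\R$, $1$-dominates $\mean{\max(u,0)}$ on $[0,\tau]$.

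By Lemmas \ref{Stable} and \ref{Dense}, the same is true for some $u_p/q$ with non-constant $p$ in place of $u$, and hence for $u_p$. Let $g$ be the corresponding solution of (\ref{Poincare}), which has order $\rho$. By (\ref{Limit}),
\begin{align*}
2^{-k}\max\bigl(\log|g(\mu^kz)|,2^kt\bigr)&\to\max(u_p(z),t),\\
2^{-k}\cdot\tfrac12\log\bigl(1+|g(\mu^kz)|^2\bigr)&\to\max(u_p(z),0).
\end{align*}
We apply Lemma \ref{Stable} to the mean values of these functions and use (\ref{Jensen}) and (\ref{Cartan}). This gives $K'>1$ such that $n(r)>K'A(r)$ for $r=e^{x+k\tau}$, all $x\in[0,\tau]$ and all large $k$. Thus $H(g)\ge K'>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Constants} for entire functions]
Let $s=\frac12\log2$. For large integers $m$ choose integers $d$, not powers of $2$, such that $\lambda=d^{1/m}\to6/5$ as $m\to\infty$. Then $\gamma=(\log\lambda)/s$ is irrational. For $Z=X+iY$ put
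\[
\phi(Z)=\max\bigl(\log|1-e^Z|,-m\bigr),\qquad
\Phi_j(Z)=\sum_{l\equiv j\ (\mathrm{mod}\ m)}\lambda^l\phi(Z-ls).
\]
The series converge because $1<\lambda<e^s$. The functions $\Phi_j$ are subharmonic, locally Lipschitz and $2\pi i$-periodic, and $\Phi_{j+1}(Z+s)=\lambda\Phi_j(Z)$. In particular, $\Phi_j$ and its gradient are $O(e^{\gamma X})$. Taking mean values with respect to $Y$, we define the convex functions
\[
T_m=\sum_{j=0}^{m-1}\mean{\Phi_j^+},\qquad N_m=T_m-\mean{\Phi_0^+}+\mean{\Phi_0}.
\]

As $m\to\infty$, the total contribution of the terms with $|l|\ge m/2$ tends to $0$, and each residue class contains at most one other term. Hence $T_m$ and $N_m$ converge pointwise to
\[
T(X)=\sum_{l\in\Z}(6/5)^l\beta(X-ls),\qquad N(X)=T(X)-\beta(X)+X^+,
\]
where $\beta=\mean{\log^+|1-e^Z|}$. By (\ref{Cartan}), $\beta'(X)$ is the proportion of points $w$ on the unit circle with $|1-w|<e^X$, that is,
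\[
\beta'(X)=\frac2\pi\arcsin\min(e^X/2,1).
\]
Thus $\beta'(s)=1/2$, $\beta'(X)=1$ for $X\ge2s$, and $\beta'(X)\le e^X/3$ for $X\le0$. Summing separately over $l<0$, $l=0$ and $l>0$, we get
\[
T'(s)\le5+\frac12+\frac{2/5}{1-6/(5\sqrt2)}<8.2.
\]
For $0<X\le s$ it follows that
\[
N'(X)-T'(X)=1-\beta'(X)\ge\tfrac12>0.06\,T'(X).
\]
By continuity, $N'>1.06\,T'$ on $I=[\delta,s+\delta]$ for some $\delta>0$. Using Lemma \ref{Stable}, we fix $m$ such that $N_m$ $1.06$-dominates $T_m$ on $I$.

Next we place the functions $\Phi_j$ in different sectors. Let $y_j=2\pi j/m$ and $S_j=\{y_j<y<y_{j+1}\}$ for $0\le j<m$. Let $\chi\ge0$ be smooth and supported in $(0,2\pi/m)$, with $\int\chi=2\pi$. For $\epsilon>0$ and a large multiple $M$ of $m$ define
\[
u(x,y)=\sum_{j=0}^{m-1}\chi(y-y_j)\,\Phi_j(Mx+iMy)+\epsilon\,e^{\gamma Mx}\omega(y).
\]
Here $\omega(y)=2\cos(\gamma M(y-y_j))$ if $|y-y_j|\le\pi/(3\gamma M)$ for some $j$, and $\omega(y)=1$ otherwise.

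The last term of $u$ is subharmonic, and it is positive and harmonic near the rays $y=y_j$. On the support of the sum its Laplacian is $\epsilon\gamma^2M^2e^{\gamma Mx}$, whereas the Laplacian of the sum is at least $-CMe^{\gamma Mx}$, with $C$ independent of $M$. So $u$ is subharmonic once $M$ is large in terms of $\epsilon$. Moreover,
\begin{equation}\label{Symmetry}
u(x+s/M,\,y+2\pi/m)=\lambda\,u(x,y).
\end{equation}
Hence $u\in\cU$ for $\mu=e^{ms/M}$, and (\ref{Nonres}) holds because $\rho=\gamma M$ is irrational.

Let $W=\max(u,0)$, and let $W_j$ be equal to $u$ in $S_j$ and to $W$ elsewhere. These functions are subharmonic, since $u>0$ near the rays. Let $\epsilon\to0$, and let $M\to\infty$ fast enough for $u$ to be subharmonic. Averaging out the fast oscillation in $y$ gives
\[
\mean W(X/M)\to T_m(X),\qquad\mean{W_0}(X/M)\to N_m(X).
\]
By Lemma \ref{Stable} we can fix $\epsilon$ and $M$ such that $\mean{W_0}$ $1.06$-dominates $\mean W$ for $Mx\in I$. By (\ref{Symmetry}), the family $(\mean{W_j})$ then $1.06$-dominates $\mean W$ on $\R$.

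Lemmas \ref{Stable} and \ref{Dense} provide a non-constant $p$ such that $u_p>0$ on the rays and the same domination holds on $[0,\tau]$ with $u_p$ in place of $u$. From now on $W$ and $W_j$ are formed with $u_p$. Let $g$ be the solution of (\ref{Poincare}). By (\ref{Limit}), $\log|g(z)|\ge c|z|^\rho$ on the rays for some $c>0$ and large $|z|$. Choose $R$ such that $g$ has no zeros on the boundaries of the domains $S_j'=S_j\cap\{|z|>R\}$, and put
\[
P(z)=\sum_{j=0}^{m-1}\frac j{2\pi i}\int_{\partial S_j'}\frac{d\zeta}{g(\zeta)(\zeta-z)}.
\]
Define $f=g(1-P)+j$ in $S_j'$, and $f=g(1-P)$ in $\D_R$. The $j$-th term of $P$ jumps by $j/g$ on entering $S_j'$, so $f$ is holomorphic across the boundary arcs. At the corners its growth is at most logarithmic, so $f$ is entire.

The integrals of $|P|$ over disks of radius $1$ are uniformly bounded. Thus the mean value property gives $\log|f(z)|\le O(|z|^\rho)$. For $z\in S_j$ we have $P(\mu^kz)\to0$, and so $f(\mu^kz)-j=g(\mu^kz)(1+o(1))$. Since $u_p\ne0$ almost everywhere, it follows from (\ref{Limit}) that
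\[
d^{-k}\log|f(\mu^kz)-j|\to W_j(z),\qquad
d^{-k}\cdot\tfrac12\log\bigl(1+|f(\mu^kz)|^2\bigr)\to W(z)
\]
almost everywhere, and hence in $L^1_{\mathrm{loc}}(\C^*)$. Lemma \ref{Stable} and (\ref{Jensen}) now give $H(f)>1.06$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Constants} for meromorphic functions]
Let $d=15$ and $\lambda=15^{1/10}>1.31$. Define $\psi$ on $\R$ by $\psi(X)=X+5/7$ for $0\le X\le10$ and $\psi(X+10)=15\psi(X)$. This function is positive, continuous and convex. For $j\in\Z$ put $\psi_j(X)=\lambda^j\psi(X-j)$. Then $\psi_{j+10}=\psi_j$, and $\psi_j$ has slope $\lambda^j$ on $(j,j+10)$.

On $[j,j+5]$ the difference $\psi_j-\psi_{j-5}$ is linear and increasing, and it vanishes at $j+X_*$, where
\[
X_*=\frac{5(8-\sqrt{15})}{7(\sqrt{15}-1)}\in(1.02,1.03).
\]
So $\max(\psi_j,\psi_{j+5})$ has slope $\lambda^j$ on $(j+X_*,j+5+X_*)$. Put
\[
T=\sum_{j=0}^4\max(\psi_j,\psi_{j+5}),\qquad N_j=T-\max(\psi_j,\psi_{j+5})+\psi_j,
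\]
and $S=1+\lambda^{-1}+\dots+\lambda^{-4}$. Then $T'=\lambda^lS$ on $(l+X_*,l+1+X_*)$ for every $l\in\Z$. Almost everywhere on $(j,j+X_*)$ we have $T'\le\lambda^{j-1}S$ and
\[
N_j'-T'=\lambda^j-\lambda^{j-5}=(\lambda-1)\lambda^{j-1}S.
\]
Therefore
\begin{equation}\label{Slopes}
N_j'\ge\lambda T'\qquad\text{almost everywhere on }(j,j+X_*).
\end{equation}

This time let $\chi\ge0$ be smooth and supported in $(-\pi/5,\pi/5)$, with $\int\chi=2\pi$. Let $y_j=2\pi j/5$. For $|y-y_j|\le\pi$ define
\[
v_j(x,y)=\chi(y-y_j)\,\psi_j\Bigl(Mx-\frac{y-y_j}{100}\Bigr)+\epsilon\lambda^{Mx},
\]
extended periodically in $y$. These are ten functions, indexed by $j$ modulo $10$, and $v_j$ shares its sector only with $v_{j+5}$. Since $\psi_j$ is convex, and $\psi_j$ and $\psi_j'$ are $O(\lambda^X)$, we have
\[
\Delta v_j\ge\bigl(\epsilon M^2\log^2\lambda-C\bigr)\lambda^{Mx}
\]
with $C$ independent of $M$. Given $\epsilon>0$, we can thus choose $M$ such that $\mu=e^{10/M}$ satisfies (\ref{Nonres}) and all $v_j$ belong to $\cU$.

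Let $W$ be the maximum of all ten functions, and $W_j$ the maximum of the nine functions other than $v_{j+5}$. Then
\[
\mean W(X/M)=\frac1{2\pi}\int\chi(t)\,T\Bigl(X-\frac t{100}\Bigr)dt+\epsilon\lambda^X,
\]
and the same formula holds for $W_j$ with $N_j$ in place of $T$. In particular, these mean values are differentiable. As $T'$ is bounded below by a positive multiple of $\lambda^X$, (\ref{Slopes}) shows that for small $\epsilon$
\[
\mean{W_j}'>1.31\mean W'\qquad\text{whenever }j+0.01\le Mx\le j+1.01.
\]
These intervals cover $\R$, so $(\mean{W_j})$ $1.31$-dominates $\mean W$.

By Lemmas \ref{Stable} and \ref{Dense}, the domination persists on $[0,\tau]$ when each $v_j$ is replaced by a suitable $u_{p_j}/q_j$. Passing to powers of the $p_j$ we may assume that all $q_j$ are equal, and then drop this common factor. Moving the zeros of the $p_j$ slightly, we may also assume that the functions $u_{p_j}$ have non-empty, pairwise disjoint sets of poles. Then their ten values are distinct at almost every point. From now on $W$ and $W_j$ are formed with the $u_{p_j}$.

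Let $g_j$ be the solution of (\ref{Poincare}) for $p_j$, and put
\[
F=\sum_{j=0}^9jg_j,\qquad G=\sum_{j=0}^9g_j,\qquad f=F/G.
\]
By (\ref{Limit}), for almost every $z$ a non-trivial linear combination of the $g_j(\mu^kz)$ has a single dominant term as $k\to\infty$. In particular $f$ is not constant, and its order is at most $\rho$. For $w\in\{0,\dots,9\}$ the combination $F-wG$ involves all $g_j$ except $g_w$. Hence
\begin{align*}
d^{-k}\log|(F-wG)(\mu^kz)|&\to W_{w-5}(z),\\
d^{-k}\cdot\tfrac12\log\bigl(|F(\mu^kz)|^2+|G(\mu^kz)|^2\bigr)&\to W(z)
\end{align*}
almost everywhere, and so in $L^1_{\mathrm{loc}}(\C^*)$.

Let $c(r)$ be the number of common zeros of $F$ and $G$ in $\D_r$, with multiplicity. The Riesz masses of $\log|F-wG|$ and $\frac12\log(|F|^2+|G|^2)$ in $\D_r$ are $n(r,w)+c(r)$ and $A(r)+c(r)$, respectively. Lemma \ref{Stable} gives $K'>1.31$ such that
\[
n(r)+c(r)>K'\bigl(A(r)+c(r)\bigr)
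\]
for all large $r$. Thus $H(f)\ge K'>1.31$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Zero}]
We may assume that $f$ is transcendental, so $f(z)=cz^l\prod(1-z/z_j)$ has infinitely many zeros. Let $\nu(t)$ be the number of zeros in $|z|\le t$, and fix a small $\sigma>0$. Since $\nu(t)/t^\sigma\to0$, there are arbitrarily large $r$ with $\nu(t)\le\nu(r)(t/r)^\sigma$ for all $t\ge r$. For such $r$ write $f=f_1f_2$, where $f_2=\prod_{|z_j|>r}(1-z/z_j)$. Integration by parts gives
\[
\sum_{|z_j|>r}\frac r{|z_j|}\le\frac{\sigma}{1-\sigma}\,\nu(r).
\]
Averaging the inequality $\log|1-z/z_j|\ge\log\bigl|1-|z|/|z_j|\bigr|$ over $|z|$, we find $r_1\in[3r,4r]$ and $r_2\in[11r,12r]$ such that $\bigl|\log|f_2|\bigr|\le C\sigma\nu(r)$ on both circles $|z|=r_1$ and $|z|=r_2$, with an absolute constant $C$. On the other hand,
\[
\min_{|z|=r_1}|f_1|\ge|c|\,2^{\nu(r)},\qquad
\min_{|z|=r_2}|f_1|\ge2^{\nu(r)}\max_{|z|=r_1}|f_1|.
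\]
If $2C\sigma<\log2$, it follows that $\min_{|z|=r_1}|f|\to\infty$ and $\min_{|z|=r_2}|f|>\max_{|z|=r_1}|f|$. By Rouch\'e's theorem, the first fact gives $A(r_1)\ge(1-o(1))\nu(r)$, and the second gives $n(r_1)\le\nu(r_2)\le12^\sigma\nu(r)$. So $H(f)\le12^\sigma$, and we let $\sigma\to0$.
\end{proof}

\end{document}
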